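# Nilpotent semigroups and minimal sets on spaces with a free interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirbák, Hric, Maličký, Snoha and Špitalský proved that if an abelian semigroup acts minimally on a compact space with a free interval, then the space is a finite union of circles and the acting maps are homeomorphisms. We prove this for all virtually nilpotent semigroups, finitely generated or not, and show that it fails for locally nilpotent ones. We also determine exactly which spaces occur as minimal sets meeting a free interval. This classification is new for abelian semigroups, and it answers the cantoroid question of the same authors in the negative. It rests on a third result: any two commuting maps of the Cantor set extend to commuting maps of an interval.

## 1. Introduction

Semigroups act by continuous maps, which need not be invertible. An action is *minimal* if all orbits are dense. A *free interval* is an open subset homeomorphic to $(0,1)$. A *cantoroid* is a compact metrizable space without isolated points whose one-point components form a dense set.

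### Known results

Dirbák, Snoha and Špitalský [DSS] treated a single map of a compact metric space. They showed that a minimal set meeting a free interval is finite, a finite disjoint union of circles, or a cantoroid. Dirbák, Hric, Maličký, Snoha and Špitalský [DHMSS] proved the following for an abelian semigroup acting on a compact Hausdorff space $X$ with a free interval $J$.

* If the action is minimal, then $X$ is a finite disjoint union of circles and the acting maps are homeomorphisms (Theorem A). If $X$ is also connected, the action is conjugate to an action by rotations (Theorem B).
* A minimal set $M$ meeting $J$ is finite, or a finite disjoint union of circles, or nowhere dense with $M\cap\overline{\operatorname{conv}(M\cap J)}$ a Cantor set (Theorem D).

They asked how far these results extend to non-abelian semigroups, and whether $M$ must be a cantoroid in the last case.

The later results known to me concern single maps or groups of homeomorphisms. Daghar [D] showed that a minimal map of a nondegenerate finitely Suslinian continuum is conjugate to a circle rotation. Shi, Xu and Ye [SXY] proved an alternative for minimal group actions on totally regular curves. Shi, Wang and Yu [SWY] classified the minimal sets carrying an invariant probability measure for countable group actions on regular curves. These results do not address the two questions, whose difficulty lies in having several non-invertible maps.

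### New results

Call a semigroup *(virtually) nilpotent* if it is a homomorphic image of a subsemigroup of a (virtually) nilpotent group. Every abelian semigroup is nilpotent, being an image of a free abelian semigroup. Every finitely generated cancellative semigroup of polynomial growth is virtually nilpotent, by Grigorchuk [Gr].

**Theorem 1.** *Let a virtually nilpotent semigroup $S$ act minimally on a compact Hausdorff space $X$ with a free interval. Then $X$ is a disjoint union of finitely many circles. All acting maps are homeomorphisms, and they preserve arc length in a suitable parametrization of the circles. If $S$ is nilpotent and $X$ is connected, the action is conjugate to an action by rotations.*

The hypothesis is sharp in two senses.

1. *Local nilpotency is not enough.* Let $A=\mathbb Z[1/3]/\mathbb Z$. The maps $x\mapsto4^nx+a$, with $n\ge0$ and $a\in A$, act minimally on $\mathbb R/\mathbb Z$ and are not all invertible. They form a subsemigroup of the metabelian group $A\rtimes\mathbb Z$. This group is locally nilpotent, because $(4-1)^k$ annihilates $3^{-k}\mathbb Z/\mathbb Z$.
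2. *A finitely generated solvable or linear group is virtually nilpotent if and only if none of its subsemigroups acts minimally on $[0,1]$.* One direction is Theorem 1. Conversely, such a group that is not virtually nilpotent contains a free semigroup on two generators [R, T]. That semigroup acts minimally by $x/2$ and $(x+1)/2$.

We do not settle the case of finitely generated cancellative semigroups of intermediate growth.

**Theorem 2.** *For a nonempty compact Hausdorff space $M$ the following are equivalent.*

1. *$M$ is homeomorphic to a minimal set, meeting a free interval, of a virtually nilpotent semigroup acting on a compact Hausdorff space.*
2. *$M$ is homeomorphic to a minimal set, meeting a free interval, of the semigroup generated by two commuting maps of a Peano continuum.*
3. *$M$ is finite; or $M$ is a finite disjoint union of circles; or $M$ is metrizable, contains a clopen Cantor set, and all its components are nowhere dense in $M$.*

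For example, if $C$ is the Cantor set, then $C\sqcup(C\times[0,1])$ occurs for two commuting maps. It is not a cantoroid.

**Theorem 3.** *Let $f,g$ be commuting continuous maps of a Cantor set $Y$. Then $Y$ can be embedded in $(0,1)$ so that $f,g$ extend to commuting continuous maps of $[0,1]$ fixing $0$ and $1$.*

The proof in [DHMSS] uses the invariance, under the whole semigroup, of the sets of periodic and minimal points of each acting map. This is unavailable without commutativity. We instead use connectedness and iterated commutators to exclude folding (Section 3). A non-injective map then forces expansion (Section 4). Expansion forces the centre of the ambient group to be finite, which gives a contradiction (Section 5). Sections 6 and 7 prove Theorems 3 and 2.

## 2. Preliminaries

Pulling the action back, we may assume that $S$ is a subsemigroup of a virtually nilpotent group $G$ and generates $G$. Since $G$ contains no free semigroup on two generators, $S$ satisfies the Ore conditions $aS\cap bS\ne\emptyset$ and $Sa\cap Sb\ne\emptyset$. We use their standard consequences:

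* $G=SS^{-1}=S^{-1}S$;
* for each finite $F\subset G$ there is $q\in S$ with $Fq\subset S$;
* every homomorphism from $S$ to a group extends to $G$.

Standard facts on nilpotent groups can be found in [Ro, Chapter 5].

Let $S$ act minimally on a compact Hausdorff space $X$. No free interval is needed until the end of this section.

**Surjectivity.** The sets $sX$ are directed downwards, so $K=\bigcap_s sX$ is nonempty. Given $t,a\in S$, choose $s,u\in S$ with $ts=au$. Then $tK\subset tsX\subset aX$. Thus $K$ is invariant, so $K=X$ and all acting maps are onto. We may therefore assume that $1\in S$ and that it acts as the identity.

**Finite covers** (as in [DHMSS]). Let $V\ne\emptyset$ be open. There is a finite $T\subset S$ with $X=\bigcup_{t\in T}t^{-1}V$. Choose $e,r_t\in S$ with $e=r_tt$ for all $t\in T$. Since $eX=X$,
$$X=\bigcup_{t\in T}t^{-1}V=\bigcup_{t\in T}r_tV.\tag{2.1}$$

**The natural extension.** Put
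$$\tilde X=\{\xi\in X^G:\ \xi(sg)=s\,\xi(g)\text{ for all }s\in S,\ g\in G\}.$$
The group $G$ acts on this compact space by $(g\xi)(k)=\xi(kg)$. The map $\pi(\xi)=\xi(1)$ is $S$-equivariant.

Given $x\in X$ and $q\in S$, choose $y$ with $qy=x$. The formula $\xi(g)=(gq)y$ satisfies the defining equations on $Sq^{-1}$ and gives $\xi(1)=x$. By compactness $\pi$ is onto, and hence so is every coordinate map.

If $Fq\subset S$, the coordinates in $F$ are continuous functions of $\xi(q^{-1})$. This has two consequences.

* *If $X$ is connected, so is $\tilde X$.* Indeed, its projections to finitely many coordinates are continuous images of $X$.
* *$S$ acts minimally on $\tilde X$.* Each nonempty open set contains a set $\{\zeta:\zeta(q^{-1})\in U\}$ with $U\neq\emptyset$ open. This set contains $qs\xi$ whenever $s\,\xi(1)\in U$.

**An invariant measure.** Since $G$ is amenable, it preserves a Radon probability measure on $\tilde X$. Its image $\mu$ on $X$ satisfies $\mu(s^{-1}A)=\mu(A)$. Hence
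$$\mu(sA)\ge\mu(A)\qquad\text{for compact }A.\tag{2.2}$$
The support of $\mu$ is invariant, so it is $X$. If $X$ is infinite, then $\mu$ has no atoms, since the atoms of largest mass would form a finite invariant set.

**Faithfulness.** The set $N=\{g\in G:\pi\circ g=\pi\}$ is a subgroup, and $uNu^{-1}\subset N$ for $u\in S$. For $g\in N$ the subgroups $u^{-n}(N\cap\langle u,g\rangle)u^n$ increase. They stabilize, because $\langle u,g\rangle$ satisfies the ascending chain condition. Thus $u^{-1}gu\in N$, and $N$ is normal. Two elements $s,t\in S$ act as the same map of $X$ exactly when $st^{-1}\in N$. Passing to $G/N$, we may always assume that distinct elements of $S$ act as distinct maps.

Sections 3–5 prove the following special case of Theorem 1.

**Proposition 4.** *If $G$ is nilpotent and $X$ is a metrizable continuum with a free interval, then every $s\in S$ is injective.*

*Proof of Theorem 1 from Proposition 4.* In the setting of the proposition the acting maps are homeomorphisms. By (2.1), $X$ is then covered by free intervals, so it is a circle.

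In general, (2.1) shows that $X$ is a finite union of continuous images of an arc. So $X$ is metrizable and has finitely many components. The surjections $s\in S$ permute the components, and this permutation action extends to $G$. Choose a nilpotent normal subgroup $G'$ of finite index $m$ inside its kernel, and put $S'=S\cap G'$. If $g\in G'$ and $q,gq\in S$, then $q^m,gq^m\in S'$. So $S'$ generates $G'$.

The space $\tilde X$ is a finite union of $G'$-minimal sets. Each of them is $S'$-minimal: if $Y\subset\tilde X$ is nonempty, closed and $S'$-invariant, then $\bigcap_{s\in S'}sY$ is nonempty and $G'$-invariant by the Ore condition. Projecting, we see that $X$ is a finite union of $S'$-minimal sets. Distinct minimal sets are disjoint, so these sets are clopen. Each component of $X$ is $S'$-invariant and lies in one of them. Thus $S'$ acts minimally on every component.

The component $X_0$ containing the free interval is therefore a circle, on which $S'$ acts by homeomorphisms. Every other component has the form $rX_0$ with $r\in S$. It is a circle, because $r^m$, and hence $r$, is injective on $X_0$. So the proposition applies to every component. It follows that $s^m$, and hence $s$, is a homeomorphism of $X$ for every $s\in S$. Parametrize the circles so that $\mu$ is arc length.

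Finally, let $X$ be connected and $G$ nilpotent. The acting maps generate an infinite nilpotent group of circle isometries. The iterated commutators of a rotation $\rho$ with a reflection are the rotations $\rho^{\pm2^k}$. So a nilpotent isometry group containing a reflection is finite, and our group consists of rotations. ∎

## 3. Turning points

In Sections 3–5 we assume the hypotheses of Proposition 4, with $S$ acting faithfully. Identify a free interval $J$ with a bounded open real interval on which $\mu$ is Lebesgue measure.

From now on, an *interval* is a nondegenerate compact subinterval of $J$. Its length is $|I|$, and $\langle x,y\rangle$ is the interval with endpoints $x,y$ in either order. By (2.2), no $s\in S$ is constant on an interval.

For distinct $\beta,\tau\in J$, write $\beta\to\tau$ if some $s\in S$ maps some interval $I$ onto $\langle\beta,\tau\rangle$ and sends both endpoints of $I$ to $\beta$. Restriction and composition give two rules.

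* **(H1)** If $\beta\to\tau$ and $\beta_1\in\langle\beta,\tau\rangle\setminus\{\tau\}$, then $\beta_1\to\tau$.
* **(H2)** If $\beta\to\tau$, $t\in S$ and $t\langle\beta,\tau\rangle=\langle t\beta,\tau'\rangle\subset J$, then $t\beta\to\tau'$.

**Lemma 5.** *There are no relations $\beta\to\tau$ and $\beta'\to\tau'$ with $\beta\le\tau'<\tau\le\beta'$.*

*Proof.* Suppose that $(s,I)$ and $(s',I')$ realize such relations. The set
$$B=\{(\xi,\zeta)\in\tilde X^2:\ \xi(s^{-1})\in\operatorname{int}I,\ \ \zeta(s'^{-1})\in\operatorname{int}I',\ \ \xi(1)>\zeta(1)\}$$
is open, and it is nonempty because $\tau>\tau'$.

We claim that $\xi(1)=\zeta(1)$ on $\partial B$. On $\overline B$ we have $\xi(s^{-1})\in I$, $\zeta(s'^{-1})\in I'$ and $\xi(1)\ge\zeta(1)$. If the last inequality is strict, then $\xi(1)>\tau'\ge\beta$ and $\zeta(1)<\tau\le\beta'$. So neither $\xi(s^{-1})$ nor $\zeta(s'^{-1})$ is an endpoint, and $(\xi,\zeta)\in B$. This proves the claim.

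Let $E$ be the set of $g\in G$ whose graph $\{(\xi,g\xi):\xi\in\tilde X\}$ meets $B$. By minimality $E\ne\emptyset$. Clearly $1\notin E$.

Let $g\in E$. Its graph is connected. It is not contained in $B$, because $\xi(s^{-1})$ takes all values in $X$. So it meets $\partial B$, and there is $\xi$ with $\xi(g)=\xi(1)$. The set $sS\xi$ is dense in $\tilde X$. Hence there is $u=sw$, with $w\in S$, such that $(u\xi,gu\xi)\in B$. Now
$$(ug\xi)(s^{-1})=\xi(wg)=w\,\xi(g)=w\,\xi(1)=(u\xi)(s^{-1}).$$
Membership in $B$ depends on the first point only through its coordinate at $s^{-1}$. Therefore $(ug\xi,gu\xi)\in B$, and so $gug^{-1}u^{-1}\in E$.

Repeating this, we find that $E$ meets every term of the lower central series of $G$. This contradicts $1\notin E$. ∎

We record a special case.

* **(H3)** If $\beta\to\tau$ and $\tau\to\tau'$, then $\tau'\notin\langle\beta,\tau\rangle$.

Call $m\in J$ a *turning point* if some $s\in S$ with $sm\in J$ has a local extremum at $m$.

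**Lemma 6.** *There is at most one turning point.*

*Proof.* Let $m$ be a turning point for $s$, and put $v=sm$. Since $s$ is nonconstant on every interval, there is a relation $u\to v$, where $\langle u,v\rangle$ contains the image of a neighbourhood of $m$. If $m\to z$ with $z$ close to $m$, then (H2) gives $v\to\tau'$ with $\tau'\in\langle u,v\rangle$. This contradicts (H3). Thus, for every turning point $m$,
$$m\not\to z\quad\text{for all }z\text{ sufficiently close to }m.\tag{3.1}$$

Suppose that $m<m'$ are turning points, and fix $u\to v$ as above. Choose $\eta>0$ with $2\eta<|u-v|$ and $[m-\eta,m'+\eta]\subset J$. We claim that every $z=tv\in(m,m')$, with $t\in S$, satisfies
$$z-\eta\to z\qquad\text{or}\qquad z+\eta\to z.\tag{3.2}$$

By (2.2), $t\langle u,v\rangle\not\subset(z-\eta,z+\eta)$. Moving from $v$ towards $u$, let $u_1$ be the first point with $tu_1=z\pm\eta$. By symmetry assume $tu_1=z-\eta$. Then $t\langle u_1,v\rangle=[z-\eta,\tau]$ with $\tau\ge z$, and $z-\eta\to\tau$ by (H1) and (H2). If $\tau>z$, choose $u_2\in\langle u_1,v\rangle$ with $tu_2=\tau$. Applying $t$ to $u_2\to v$ gives $\tau\to\tau'$ with $\tau'\in[z-\eta,z]$, contrary to (H3). So $\tau=z$, which proves (3.2).

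The points $z=tv$ are dense in $(m,m')$. By (H1) and (3.1), those close to $m$ satisfy only the second alternative in (3.2), and those close to $m'$ satisfy only the first. Take a finite increasing chain of such points, from near $m$ to near $m'$, with steps smaller than $\eta$. It has consecutive points $z<z'$ with $z+\eta\to z$ and $z'-\eta\to z'$. Since $z'-\eta<z<z'<z+\eta$, this contradicts Lemma 5. ∎

Shrink $J$ so that it has no turning point and $\overline J\ne X$. By (2.1), fix an interval $I_*$ and finite sets $T,R\subset S$ with
$$X=\bigcup_{t\in T}t^{-1}J=\bigcup_{r\in R}rI_*.$$
Every $s\in S$ now has the following properties.

* **(M1)** The map $s$ is strictly monotone on each component of $J\cap s^{-1}J$. Consequently, if $I$ is an interval, each component of $I\cap s^{-1}J$ that contains no endpoint of $I$ is mapped homeomorphically onto $J$. We call such a component a *full branch* of $s$ in $I$. One exists whenever the image of each third of $I$ meets both $J$ and $X\setminus J$.
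* **(M2)** The number $d(s)=\max_{y\in X}\#s^{-1}(y)$ is finite. Indeed, for $x\in J$ choose $t\in S$ with $tsx\in J$. Then $ts$, and hence $s$, is injective near $x$. So each $sr$, $r\in R$, is boundedly finite-to-one on $I_*$.
* **(M3)** If $sx\in J$, there are arbitrarily small arcs through $x$ that $s$ maps homeomorphically onto neighbourhoods of $sx$ in $J$, and all of whose subarcs have positive measure. To see this, write $x=ry$ with $y\in J$. Take $rI$ for a small interval $I$ around $y$, and use (M1) and (2.2).

## 4. A non-injective map forces expansion

In this section and the next, suppose for a contradiction that some element of $S$ is not injective.

Suppose $sy=sy'$ with $y\ne y'$. Write $y=rx$ with $x\in J$, and choose $x'$ with $rx'=y'$. Choose $t$ with $tsy\in J$, and put $s_*=tsr$. Then $x\ne x'$ and $s_*x=s_*x'\in J$. By (M1) and (M3), there are an interval $W$ and an arc $W'$ disjoint from $W$ that $s_*$ maps homeomorphically onto the same interval. Moreover, all subarcs of $W'$ have positive measure. Invariance of $\mu$ gives
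$$|s_*I|>|I|\qquad\text{for every interval }I\subset W.\tag{4.1}$$

Given any $x\in X$ and $s\in S$, choose $t$ with $tsx\in W$. The fibre of $s_*ts$ through $x$ contains the fibre of $s$ through $x$. It also contains a point that $ts$ maps into $W'$. Repeating this argument gives
$$\sup\{\#s^{-1}(sx):s\in S,\ sx\in J\}=\infty\qquad\text{for every }x\in X.\tag{4.2}$$

**Lemma 7.** *For every interval $I$ there is $s\in S$ with $sI=X$.*

*Proof.* We use an elementary property of a nondegenerate subcontinuum $L\subset X$. The set $J\setminus L$ has at most two components. So $J\cap\partial L$ is finite, and at each of its points one side lies in $L$ and the other lies outside $L$.

Let $\lambda=\sup_s\mu(sI)$. Suppose that $K_n=s_nI$ satisfy $\mu(K_n)\to\lambda$ and converge to a continuum $K$ in the Hausdorff metric. We show that $K=X$.

For $s\in S$ we have $\mu(sK)\ge\mu(K)\ge\lambda>0$, so $sK$ is nondegenerate. Also
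$$\mu(s^{-1}(sK_n)\setminus K_n)=\mu(sK_n)-\mu(K_n)\longrightarrow0.\tag{4.3}$$
We claim that
$$s^{-1}(J\cap\operatorname{int}sK)\subset\operatorname{int}K.\tag{4.4}$$
The left side is open, so it suffices to show that it lies in $K$. Otherwise there are a nonempty open set $V$ with $\overline V\cap K=\emptyset$ and an interval $D$ with $sV\subset D\subset sK$. Since $sK_n\to sK$ and $J\setminus sK_n$ has at most two components, $\mu(D\setminus sK_n)\to0$. For large $n$ the set $V$ misses $K_n$. So the left side of (4.3) is at least $\mu(V)-\mu(D\setminus sK_n)$, which tends to $\mu(V)>0$. This contradiction proves (4.4).

By (4.4), if $x\in\partial K$ and $sx\in J$, then $sx\in\partial(sK)$. Applying this to the elements of $T$ and using (M2), we see that $\partial K$ is finite.

Conversely, let $sx'\in J\cap\partial(sK)$, and take a small arc through $x'$ as in (M3). One half of it lies in $K$, by (4.4). The other half is mapped outside $sK$, so it lies outside $K$. Thus $x'\in\partial K$.

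It follows that $s^{-1}(sx)\subset\partial K$ whenever $x\in\partial K$ and $sx\in J$. By (4.2), the finite set $\partial K$ must be empty. As $X$ is connected, $K=X$.

By compactness of the hyperspace, $sI$ therefore meets both $J$ and $X\setminus\overline J$ whenever $\mu(sI)$ is close enough to $\lambda$. By (2.2) the same then holds for $tsI$, for every $t\in S$. Apply this to the three thirds of $I$, and let $s$ be a common left multiple of the three elements obtained. By (M1), $tsI\supset J$ for every $t\in S$. Finally, take $e=r_tt$ as in (2.1) with $V=J$. Then $esI\supset\bigcup_{t\in T}r_tJ=X$. ∎

**Lemma 8.** *There is a finitely generated submonoid $S_0\subset S$, containing $T$ and $R$, such that every interval is mapped onto $X$ by some element of $S_0$.*

*Proof.* Divide $W$ into thirds $W_-,W_0,W_+$. Choose $s_\pm\in S$ with $s_\pm W_\pm=X$, and a finite $T'\subset S$ with $X=\bigcup_{t\in T'}t^{-1}W_0$. Let $S_0$ be generated by $T$, $R$, $T'$, $s_*$ and $s_\pm$.

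Let $|I|\ge\delta>0$, and choose $t\in T'$ such that $tI$ meets $W_0$. If $tI\not\subset W$, then $tI$ contains $W_-$ or $W_+$, and we are done. Otherwise $s_*tI$ is an interval of length at least $|I|+\varepsilon$. By (4.1) and compactness, $\varepsilon>0$ can be chosen to depend only on $\delta$. Repeat with $s_*tI$ in place of $I$. Since $J$ has finite length, the process stops. ∎

## 5. Expansion is impossible

Let $S_1$ be a submonoid generating a finitely generated nilpotent group $G_1$. Call $h\in S_1$ *cofinal* if, for each $g\in G_1$, both $gh^n$ and $h^ng$ belong to $S_1$ for all large $n$. Positive powers of a cofinal element are cofinal.

**Lemma 9.** *$S_1$ has a nonempty two-sided ideal consisting of cofinal elements.*

*Proof.* We use induction on the nilpotency class, the trivial group being clear. Let $C$ be a finite symmetric generating set of the centre $Z$ of $G_1$. Choose $q\in S_1$ with $Cq\subset S_1$. If $h\in S_1qS_1$, then $Ch\subset S_1$. Hence $zh^n\in S_1$ for each $z\in Z$ and all large $n$.

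Intersect $S_1qS_1$ with the preimage of the ideal given by induction for the image of $S_1$ in $G_1/Z$. The intersection is a nonempty ideal. For $h$ in it and $g\in G_1$, both $gh^m$ and $h^mg$ lie in $S_1Z$ for some $m$. Further powers of $h$ absorb the central factor. ∎

In the next two lemmas, $S_1$ is any finitely generated monoid with $S_0\subset S_1\subset S$, and $G_1$ is the group it generates. If $h$ is cofinal in $S_1$, then
$$h^nrI=X\qquad\text{for each }r\in S_1,\text{ each interval }I,\text{ and all large }n.\tag{5.1}$$
Indeed, choose $s\in S_0$ with $sI=X$, and write $h^nr=(h^nrs^{-1})s$.

**Lemma 10.** *If $h$ is cofinal in $S_1$, then $\operatorname{Fix}(h)$ is finite, and some positive power of $h$ has a fixed point in $J$.*

*Proof.* By (5.1) and (M1), some $h^n$ has a full branch in $I_*$. The inverse of this branch maps $I_*$ into itself, so it has a fixed point.

Suppose that $\operatorname{Fix}(h)$ is infinite. Then there are $r\in R$ and points $y_k\to y$ in $I_*$, with $y_k\ne y$, such that $h$ fixes all the points $ry_k$ and $x=ry$. Choose $t$ with $tx\in J$. By (M2), there is a closed neighbourhood $V$ of $x$ with $tV\subset J$ and $V\cap t^{-1}(tx)=\{x\}$. Note that $V\ne X$. Choose an open $V'\ni x$ with $V'\cup hV'\subset V$.

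For a sufficiently large $k$, the intervals $I=\langle y,y_k\rangle$ and $D=\langle try,try_k\rangle$ satisfy
$$rI\subset V',\qquad V\cap t^{-1}D\subset V'.$$
Suppose $h^nrI\subset V'$. Then $h^{n+1}rI\subset V$, so $th^{n+1}r$ is monotone on $I$. Its values at the endpoints show that it maps $I$ onto $D$. Hence $h^{n+1}rI\subset V'$. By induction $h^nrI\subset V'$ for all $n$, contradicting (5.1). ∎

**Lemma 11.** *Some cofinal element of $S_1$ is central in $G_1$.*

*Proof.* Take a cofinal $h$ with a fixed point $p\in J$.

*Step 1: a finite orbit.* Let $\tilde X_1\subset X^{G_1}$ be the natural extension for $S_1$. A point $\xi\in\tilde X_1$ fixed by $h$ satisfies $\xi(1)\in\operatorname{Fix}(h)$ and $\xi(g)=(gh^n)\xi(1)$ for large $n$. So there are only finitely many such points. The same formula defines one with $\xi(1)=p$. Let $H\ni h$ be its stabilizer in $G_1$, and let $N(H)$ be the normalizer of $H$. All points of $N(H)\xi$ are fixed by $h$, so $N(H)/H$ is finite.

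This implies that $H$ has finite index in $G_1$, by the following induction on the class. Let $Z$ be the centre of $G_1$. Then $H$ has finite index in $HZ$. The finitely generated group $HZ$ has only finitely many subgroups of that index, so $N(H)$ has finite index in $N(HZ)$. Thus $N(HZ)/HZ$ is finite, and the inductive hypothesis applies in $G_1/Z$.

Each element of $S_1\cap H$ fixes $p$ and, by (M1), defines a germ of a homeomorphism of $J$ at $p$. This monoid generates $H$, because $h$ is cofinal. So we obtain a homomorphism from $H$ to the group of such germs. Choose a torsion-free subgroup $H'\subset H$, normal and of finite index in $G_1$, whose germs preserve orientation. Replace $h$ by a power lying in $H'$.

Every central element $c$ of $H'$ is central in $G_1$. Indeed, for $g\in G_1$ we have $(cgc^{-1})^m=g^m$ for some $m\ge1$. Roots are unique in a torsion-free nilpotent group, so $cgc^{-1}g^{-1}$ lies in the torsion subgroup of $G_1$. It also lies in $H'$, and so it is trivial.

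It therefore suffices to prove that $H'$ is abelian. Suppose it is not. Then there are $a,b\in H'$ such that $c=aba^{-1}b^{-1}\ne1$ is central in $H'$, and hence in $G_1$. Choose $k$ with $ch^k\in S_1$. Represent the right-hand germ of $c$ by an increasing embedding $\gamma:[p,p+\varepsilon]\to J$ such that
$$h^k\circ\gamma=ch^k\quad\text{on }[p,p+\varepsilon].\tag{5.2}$$

*Step 2: $\gamma$ has a fixed point $p_1>p$.* This is the usual translation number argument. If there is no such point, choose a coordinate in which $p=-\infty$ and $\gamma(x)=x\pm1$. The germs of $a$ and $b$ commute with this translation. So $|b(x)-x|\le K$ near $-\infty$ for some integer $K$. Since $a$ is increasing and commutes with integer translations, the germ of $a^nba^{-n}$ obeys the same bound. But $a^nba^{-n}=c^nb$, which is a contradiction for $n>2K$.

Thus $\gamma$ restricts to a homeomorphism of $I=[p,p_1]$. It is not the identity. Otherwise $ch^k$ and $h^k$ would agree on $I$. They commute with $h$, so by (5.1) they would agree on $X$, contrary to faithfulness. Choose an interval $I_0\subset I$ whose images $\gamma^jI_0$, $j\in\mathbb Z$, are pairwise disjoint.

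By (5.2), $c^{j+1}h^n=(c^jh^n)\circ\gamma$ on $I$ for each $j\in\mathbb Z$ and all large $n$. Hence
$$c^jh^n=h^n\circ\gamma^j\quad\text{on }I,\qquad\text{for each }j\in\mathbb Z\text{ and all large }n.\tag{5.3}$$

*Step 3: counting preimages.* For $s\in S$ and an interval $A$, put
$$d(s,A)=\max_{y\in X}\#(A\cap s^{-1}(y)).$$
Let $D_n=d(h^n)$. Applying (5.1) to many disjoint intervals shows that $D_n\to\infty$. Choose $\ell$ with $h^\ell I_0=X$, and let $\kappa=D_\ell$. If $s\in S$ commutes with $h$, then
$$d(s)\le d(sh^\ell,I_0)=d(h^\ell s,I_0)\le\kappa\,d(s,I_0).\tag{5.4}$$

Fix $e\in S_0$ with $eJ=X$, and put $C=\sum_{t\in T}d(et)$. We need the following observation.

$(*)$ *For every $s\in S$ and every interval $A$ there is $t\in T$ such that each point of $X$ has at least $d(s,A)-2$ preimages in $A$ under $ets$.*

To prove it, take $y$ realizing $d(s,A)$ and $t\in T$ with $ty\in J$. By (M1), the points of $A\cap s^{-1}(y)$ lie in distinct components of $A\cap(ts)^{-1}J$. All but at most two of these components are full branches, and $ets$ maps each full branch onto $X$.

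Apply $(*)$ to $h^n$ and $I_0$, and use (5.4) and the centrality of $c$. For fixed $j$ and large $n$ we obtain, for some $t\in T$,
$$D_n(D_n/\kappa-2)\le d(h^neth^n)=d\big((c^jh^n)\,et\,(c^{-j}h^n)\big)\le C\,d(c^jh^n)\,d(c^{-j}h^n).$$
Put $\delta=(2\kappa C)^{-1/2}$, which does not depend on $j$. Then
$$d(c^jh^n)+d(c^{-j}h^n)\ge\delta D_n\qquad\text{for each }j\text{ and all large }n.\tag{5.5}$$

Now fix $m\ge1$. Apply $(*)$ to $h^n$ and each of the disjoint intervals $\gamma^jI_0$ with $|j|\le m$. Grouping these intervals according to $t$ gives
$$\sum_{|j|\le m}\big(d(h^n,\gamma^jI_0)-2\big)\le\sum_{t\in T}d(eth^n)\le CD_n.$$
For large $n$, (5.3) and (5.4) give
$$d(h^n,\gamma^jI_0)=d(c^jh^n,I_0)\ge d(c^jh^n)/\kappa.$$
Together with (5.5), this yields
$$m\delta D_n/\kappa-2(2m+1)\le CD_n.$$
Letting $n\to\infty$, we get $m\le C\kappa/\delta$. Since $m$ was arbitrary, this is a contradiction. ∎

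*Proof of Proposition 4.* By Lemmas 9 and 10, there is a cofinal element $f$ of $S_0$ such that $\operatorname{Fix}(f)$ is finite and nonempty. Fix $p\in\operatorname{Fix}(f)$.

Let $C$ be a finite subset of the centre of the whole group $G$. Choose $q\in S$ with $Cq\subset S$, and let $S_1$ be generated by $S_0$, $q$ and $Cq$. Taking a power of the element from Lemma 11, we find $h\in S_1$ that is central in $G_1$ and satisfies $Ch\subset S_1$. The maps $ch$, $c\in C$, commute with $f$. So the points $(ch)p$ lie in $\operatorname{Fix}(f)$.

These points are distinct. Suppose $(ch)p=(c'h)p=y$. For every $w\in S$ we have $(ch)w(c'h)=(c'h)w(ch)$. Evaluating at $p$ shows that $ch$ and $c'h$ agree at $wy$. They thus agree on the dense set $Sy$, and $c=c'$ by faithfulness.

Hence the centre of $G$ has at most $\#\operatorname{Fix}(f)$ elements. A nilpotent group with finite centre has finite exponent, because each upper central factor $Z_{i+1}/Z_i$ embeds in $\operatorname{Hom}(G,Z_i/Z_{i-1})$. So $f$ has finite order, contradicting (5.1). Therefore every element of $S$ is injective. ∎

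This completes the proof of Theorem 1.

## 6. Commuting interval maps

In this section and the next, $F$ and $G$ denote maps. We construct them as limits of piecewise linear maps satisfying a shifted commutation relation. This idea comes from the examples of commuting maps without a common fixed point, due to Boyce [B]; see also Huneke [H].

We use the piecewise linear *mountain climbing theorem* [Ho, W]. Let $u,v:[0,1]\to[0,1]$ be continuous and piecewise linear, with no constant pieces, and let both fix $0$ and $1$. Then $(0,0)$ and $(1,1)$ are joined by a path in $\{(y,z):u(y)=v(z)\}$.

*Proof of Theorem 3.* Choose finite clopen partitions $Q_0=\{Y\},Q_1,Q_2,\dots$ of $Y$, with mesh tending to zero, such that $Q_n$ refines $Q_{n-1}$, $f^{-1}Q_{n-1}$ and $g^{-1}Q_{n-1}$. Atoms at different levels are regarded as different. For $A\in Q_n$, let $\bar pA$, $\bar fA$, $\bar gA$ be the atoms of $Q_{n-1}$ containing $A$, $f(A)$, $g(A)$ respectively. These three operations commute.

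We construct subdivisions $P_n$ of $[0,1]$ into closed cells, continuous self-maps $F_n,G_n$ of $[0,1]$, and marked cells $I_A\in P_n$ for $A\in Q_n$. Start with $P_0=\{[0,1]\}$ and $F_0=G_0=\mathrm{id}$, the only cell being marked. For $n\ge1$ we require the following.

1. $P_n$ divides each cell of $P_{n-1}$ into at least two equal parts. The maps $F_n,G_n$ send each cell of $P_n$ affinely onto a cell of $P_{n-1}$.
2. For $c\in P_{n-1}$, we have $F_n(c)=F_{n-1}(c)$, and $F_n=F_{n-1}$ at the endpoints of $c$. The same holds for $G_n$.
3. $G_{n-1}F_n=F_{n-1}G_n$.
4. The cells $I_A$, $A\in Q_n$, are pairwise disjoint. They satisfy $I_A\subset I_{\bar pA}$, $F_nI_A=I_{\bar fA}$ and $G_nI_A=I_{\bar gA}$.
5. For $A\in Q_n$ there is a union $D$ of consecutive cells of $P_n$, with $I_A\subset D\subset I_{\bar pA}$, that $G_n$ maps homeomorphically onto $G_n(I_{\bar pA})$.

For $n=1$, let $F_1=G_1$ be a zigzag fixing $0$ and $1$, with a large odd number of equal laps, each mapped onto $[0,1]$. Let $P_1$ consist of the laps. Mark pairwise disjoint laps inside $(0,1)$, and take $D=I_A$.

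Suppose that stage $n\geq 1$ is complete. Let $c\in P_n$, $d=F_nc$ and $e=G_nc$. By conditions 2 and 3, $G_nd=F_ne$; call this interval $k$. The set
$$\Gamma=\{(y,z)\in d\times e:G_ny=F_nz\}$$
is a finite graph, possibly with isolated vertices. Its edges are the segments $\Gamma\cap(d'\times e')$, where $d'\subset d$ and $e'\subset e$ are cells of $P_n$ with $G_nd'=F_ne'$. Such an edge projects affinely onto both $d'$ and $e'$.

By the mountain climbing theorem, each point of $\Gamma$ over one endpoint of $k$ is joined in $\Gamma$ to each point over the other endpoint. So all these points are vertices of one component $\Gamma_0$. By conditions 1–3, they include the points $(F_nx,G_nx)$ for both endpoints $x$ of $c$.

Suppose that $c=I_A$ is marked, and let $B\in Q_{n+1}$ satisfy $\bar pB=A$. By condition 4,
$$I_{\bar fB}\subset d,\qquad I_{\bar gB}\subset e,\qquad G_nI_{\bar fB}=F_nI_{\bar gB}.$$
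So these two cells determine an edge $\epsilon_B$ of $\Gamma$. Take $D\subset d$ from condition 5, applied to $\bar fB$. Then
$$\Lambda_B=\{((G_n|_D)^{-1}F_nz,\ z):z\in e\}$$
is an edge path containing $\epsilon_B$, and it projects homeomorphically onto $e$. Its endpoints lie over the endpoints of $k$, so $\Lambda_B\subset\Gamma_0$.

Choose an edge walk in $\Gamma_0$, of length at least two, from the value of $(F_n,G_n)$ at the left endpoint of $c$ to its value at the right endpoint. If $c$ is marked, require that the walk traverse each $\Lambda_B$ in its own block of consecutive steps, with at least one step between blocks. This is possible because $\Gamma_0$ is connected.

Divide $c$ into equal cells, one for each step, and let $(F_{n+1},G_{n+1})$ run affinely through the walk. Let $I_B$ be the cell corresponding to $\epsilon_B$ within the block of $\Lambda_B$.

Do this for every $c\in P_n$. The definitions agree at common endpoints. Conditions 1 and 4 hold by construction. Condition 2 holds because the walk stays in $d\times e$ and joins opposite corners. Condition 3 holds because the walk lies in $\Gamma$. The block of $\Lambda_B$ gives condition 5. This completes the induction.

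By conditions 1 and 2, $\|F_m-F_n\|_\infty\le2^{1-n}$ for $m\ge n$, and likewise for $G_n$. The uniform limits $F,G$ fix $0$ and $1$, and they commute by condition 3.

Send $y\in Y$ to the unique point of $\bigcap_nI_{A_n}$, where $y\in A_n\in Q_n$. By condition 4 this is an embedding $\iota:Y\to(0,1)$. Since $FI_A\subset I_{\bar fA}$ and $GI_A\subset I_{\bar gA}$, we have $F\iota=\iota f$ and $G\iota=\iota g$. ∎

## 7. The classification of minimal sets

Let $\mathbb N=\{0,1,\dots\}$, and let $L=(\mathbb Z/2)^{\mathbb N}$, a Cantor set. The next construction is a zero-dimensional version of the non-coalescent skew products of Parry and Walters [PW].

**Lemma 12.** *There are a Cantor set $Y$, a minimal homeomorphism $\sigma$ of $Y$, a continuous map $f:Y\to Y$ commuting with $\sigma$, and a continuous map $\lambda:Y\to L$ such that $(f,\lambda):Y\to Y\times L$ is onto.*

*Proof.* Choose $\alpha,\beta,\gamma_0,\gamma_1,\ldots\in(0,1)$ that, together with $1$, are linearly independent over $\mathbb Q$. Let $Z$ be obtained from the circle $\mathbb R/\mathbb Z$ by splitting each point of the subgroup they generate into two adjacent points. Then $Z$ is a Cantor set. This subgroup acts on it by translations, and translation by $\alpha$ is minimal.

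Let $\psi_j:Z\to\mathbb Z/2$ be the indicator of the clopen arc from $0$ to $\gamma_j$, and let $\psi=(\psi_j):Z\to L$. On $Y=Z\times L^{\mathbb N}$ define
$$\sigma(z,(l_i))=\big(z+\alpha,\ (l_i+\psi(z+i\beta))\big),\qquad f(z,(l_i))=(z+\beta,(l_{i+1})),\qquad\lambda(z,(l_i))=l_0.$$
Only the minimality of $\sigma$ needs proof.

Let $Y_0$ be a minimal set of $\sigma$. Its translates by the compact group $L^{\mathbb N}$ are minimal, so any two are equal or disjoint. Hence the fibres of $Y_0$ over $Z$ are cosets of a single closed subgroup.

Suppose this subgroup is proper. Then it is annihilated by a nonzero character, which is the sum of the coordinates in some finite nonempty $E\subset\mathbb N^2$. The value of this character on the fibres defines a function $u:Z\to\mathbb Z/2$. It has closed graph, so it is continuous, and
$$u(z+\alpha)-u(z)=\sum_{(i,j)\in E}\psi_j(z+i\beta).$$
A continuous function $Z\to\mathbb Z/2$ has finitely many jumps, meaning split points at whose two copies its values differ. The left side has an even number of jumps on each coset of $\mathbb Z\alpha$. For $(i,j)\in E$, the right side has exactly one jump on $\gamma_j-i\beta+\mathbb Z\alpha$. This contradiction shows that $Y_0=Y$. ∎

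**Lemma 13.** *Let $M$ be a nonempty compact metric space whose components are nowhere dense. There is a continuous surjection $\theta:\{0,1\}^{\mathbb N}\times L\to M$ such that the sets $\theta(\{\omega\}\times L)$ are pairwise disjoint.*

*Proof.* For every $\varepsilon>0$, each nonempty clopen $A\subset M$ splits into two clopen sets that are both $\varepsilon$-dense in $A$. Indeed, since components are nowhere dense, we can choose two finite $\varepsilon$-dense subsets of $A$ with all the chosen points in different components. Components of a compact Hausdorff space are quasi-components, so a clopen set separates the two finite sets.

Starting with $M_\emptyset=M$, we obtain clopen splittings $M_v=M_{v0}\sqcup M_{v1}$, indexed by binary words, such that $M_{vi}$ is $2^{-|v|}$-dense in $M_v$.

We define continuous surjections $\theta_v:L\to M_v$, using that every nonempty compact metric space is a continuous image of the Cantor set. Choose $\theta_\emptyset$ arbitrarily. Given $\theta_v$, partition $L$ into finitely many nonempty clopen sets $U$ with $\operatorname{diam}\theta_v(U)\le2^{-|v|}$. Let $\theta_{vi}$ map each $U$ onto the nonempty compact set
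$$\{x\in M_{vi}:\operatorname{dist}(x,\theta_v(U))\le2^{-|v|}\}.$$
Then $\theta_{vi}$ is onto $M_{vi}$, and its uniform distance from $\theta_v$ is at most $2^{1-|v|}$.

The limit $\theta(\omega,l)=\lim_n\theta_{\omega|n}(l)$ is therefore uniform, and so continuous. It maps $\{\omega\}\times L$ onto $\bigcap_nM_{\omega|n}$. These intersections partition $M$. ∎

*Proof of Theorem 2.* The implication (2)⇒(1) is trivial.

**(1)⇒(3).** Let $M$ be an infinite minimal set meeting a free interval $J$. If $M\cap J$ contains an interval, Theorem 1 applies to $M$.

Otherwise, apply Section 2 to the action on $M$. It has an invariant measure $\mu$ with full support and no atoms, so $M$ has no isolated points. Choose an interval $B\subset J$ that meets $M$ and has its endpoints outside $M$. Then $B\cap M$ is a clopen Cantor set in $M$. By (2.1), $M$ is a finite union of continuous images of this set, so $M$ is metrizable.

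Each component of $M$ is mapped by some element of the semigroup into $B\cap M$, and hence to a point. By (2.2) the component has measure zero. So it is nowhere dense in $M$.

**(3)⇒(2).** A finite set is realized as a periodic orbit of an interval map. A finite disjoint union of circles carries a minimal homeomorphism, which permutes the circles cyclically with an irrational rotation as return map. Join the circles by arcs into a connected graph, and extend the map over these arcs by paths. In both cases take the identity as the second map.

Now let $M$ be of the third type. Take $Y,\sigma,f,\lambda$ from Lemma 12, and put $g=\sigma f$. The commuting pair $f,g$ acts minimally on $Y$. Indeed, the orbit of $y$ contains $\{\sigma^kf^ny:0\le k\le n\}$ for every $n\geq1$. For each $\varepsilon>0$, all sufficiently long orbit segments of $\sigma$ are $\varepsilon$-dense.

By Theorem 3 we may assume that $Y\subset(0,1)$ and that $f,g$ extend to commuting maps $F,G$ of $[0,1]$ fixing $0$.

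Identify $Y$ with $\{0,1\}^{\mathbb N}$, take $\theta$ from Lemma 13, and put $\varphi(y)=\theta(fy,\lambda y)$. Then $\varphi:Y\to M$ is onto. Moreover, $\varphi(y)$ determines $fy$, and hence also $gy$. Embed $M$ in the Hilbert cube $Q$, and extend $\varphi$ to a continuous map $[0,1]\to Q$ by Tietze's theorem. Set
$$w(x)=(Fx,Gx,\varphi x),\qquad P=w([0,1]).$$
The third coordinate is a continuous bijection from $w(Y)$ onto $M$. Thus $w(Y)$ is homeomorphic to $M$.

Take three copies of $[0,1]$, and write $x_0,x_1,x_2$ for the copies of a point $x$. Let $X$ be the disjoint union of these copies and $P$, with the four points $0_0,0_1,0_2,w(0)$ identified. It is a Peano continuum, and the three copies of $(0,1)$ are free intervals. Define $a,b:X\to X$ as follows.

| point | $x_0$ | $x_1$ | $x_2$ | $w(x)$ |
|---|---|---|---|---|
| image under $a$ | $x_1$ | $(Fx)_0$ | $w(x)$ | $(Fx)_2$ |
| image under $b$ | $x_2$ | $w(x)$ | $(Gx)_0$ | $(Gx)_1$ |

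On $P$ these maps are coordinate projections, and all the formulas preserve the common point. So $a$ and $b$ are well defined and continuous. They commute, since both $ab$ and $ba$ send the four listed points to
$$w(x),\qquad(Fx)_2,\qquad(Gx)_1,\qquad(FGx)_0,$$
respectively.

Let $Y_0,Y_1,Y_2$ be the three copies of $Y$. The set $M'=Y_0\cup Y_1\cup Y_2\cup w(Y)$ is closed and invariant. None of its four pieces contains the common point, so they are disjoint.

Every orbit in $M'$ enters $Y_0$, where $a^2$ and $b^2$ act as $f$ and $g$. So its closure contains $Y_0$. It then also contains $aY_0=Y_1$, $bY_0=Y_2$ and $abY_0=w(Y)$. Thus $M'$ is a minimal set, and it meets a free interval.

Finally, $M'$ is homeomorphic to the disjoint union of $M$ and a Cantor set. Since $M$ contains a clopen Cantor set, $M'$ is homeomorphic to $M$. ∎
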